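\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\define}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cl}[1]{[#1]_{\mathrm{sb}}}
\newcommand{\psb}{\psi_{\mathrm{sb}}}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\init}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
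\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Jets, Newton Polytopes and the Motivic Nearby Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E08 (primary), 14T90, 14D06 (secondary)}
\keywords{motivic nearby fiber, Newton polytope, stable rationality}

\begin{abstract}
We use the motivic nearby fiber to prove a criterion for stable irrationality that applies to every linear system on every complex variety of dimension at least two. If the system separates $4$-jets at one point, then its very general member is not stably rational. Outside six small dimensions, that member is not stably birational to any variety of smaller dimension. In particular, in any number of variables greater than one, a very general Laurent polynomial defines a stably irrational hypersurface unless its exponents lie on a hypersurface of degree at most four. Lowering $4$ to $3$ in the criterion is equivalent to the stable irrationality of very general cubics.
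\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $A\subset\Z^{n+1}$ be a finite set, with $n\ge1$, and let $X^\circ\subset(\C^*)^{n+1}$ be the zero locus of a very general Laurent polynomial with exponents in $A$. Regular subdivisions of the Newton polytope give degenerations of $X^\circ$, and Katz and Stapledon \cite{KS} computed their motivic nearby fibers from tropical data. Their applications were Hodge-theoretic. It was later found that the motivic nearby fiber also controls stable birational types \cite{NS}, and Nicaise and Ottem \cite{NO} used tropical formulas of this kind to prove stable irrationality. Their method requires a suitable subpolytope that is already known to be stably irrational. One would like a criterion that can be read directly from $A$ and does not weaken as $n$ grows. We prove the following one.

\begin{ntheorem}[Corollary~\ref{c:laurent}]
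If no non-zero polynomial of degree at most $4$ vanishes on $A$, then $X^\circ$ is not stably rational.
\end{ntheorem}

This is a special case of a statement about arbitrary varieties. Define the \define{stable dimension} $\sdim X$ of a variety $X$ to be the least dimension of a variety stably birational to $X$. Thus $X$ is stably rational if and only if $\sdim X=0$. At the other extreme, $\sdim X=\dim X$ means that $X\times\P^a$ is never birational to a product $Y\times\P^{a+1}$. Our main result is the following.

\begin{ntheorem}[Theorem~\ref{t:main}]
Let $V$ be a linear system on a variety $W$ of dimension $n+1\ge2$. Suppose that $V$ separates $4$-jets at a smooth point of $W$.
\begin{enumerate}
\item For every variety $Y$, a very general member of $V$ is not stably birational to $Y$. In particular, it is not stably rational.
\item If $n\notin\{5,6,7,8,10,11\}$, then a very general member of $V$ has stable dimension $n$.
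\end{enumerate}
\end{ntheorem}

No assumption is made on the global geometry of $W$, on the base locus of $V$, or on the singularities of its members. The proof has three ingredients. The first says that, among systems separating $d$-jets, it is enough to treat $|\O_{\P^{n+1}}(d)|$.

\begin{ntheorem}[Theorem~\ref{t:comparison}]
Suppose that some smooth hypersurface of degree $d$ in $\P^{n+1}$ is not stably rational. If a linear system on a variety of dimension $n+1$ separates $d$-jets at a smooth point, then its very general member is not stably birational to any given variety.
\end{ntheorem}

To prove this, we let the member acquire a point of multiplicity $d$. We cannot compute the whole motivic nearby fiber of this degeneration. However, there is one parameter which moves the local contribution and leaves all the other contributions fixed, and that is enough.

The second ingredient (Theorem~\ref{t:initial}) says that maximal stable dimension passes from an initial degeneration of a linear system to the system itself. One consequence is that this property is monotone under inclusion of full-dimensional Newton polytopes (Corollary~\ref{c:monotone}).

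The third ingredient is the case of quartics.

\begin{ntheorem}[Theorem~\ref{t:quartic}]
If $n\notin\{5,6,7,8,10,11\}$, then a very general quartic hypersurface of dimension $n$ is not stably birational to any variety of smaller dimension.
\end{ntheorem}

For $n=9$ and $n\ge12$, we write down a degeneration of quartics in which one component is an anisotropic quadric bundle over a variety that is not uniruled. We then apply a theorem of Karpenko and Merkurjev \cite{KM}.

In these dimensions, both parts of the main theorem are independent of all earlier irrationality results for hypersurfaces. In the remaining dimensions $n\ge3$, part (1) uses the stable irrationality of very general quartics. This is proved in \cite{CTP,TotHyp,NO} for $n=3,4,5$, in the preprint \cite{Ottem} for $n=6$, and in the preprint \cite{BBPZ} for all $n$. For $n=4$, part (2) uses the stable irrationality of very general cubic threefolds, proved in the preprint \cite{EFS}.

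Quadrics show that $2$-jets are never enough. For $3$-jets, Theorem~\ref{t:comparison} makes the question equivalent to the stable irrationality of very general cubic $n$-folds. That problem is open for $n\ge4$, and we do not settle it.

Several earlier papers are close to this one. After Schreieder's logarithmic bound \cite{Sch}, Hotchkiss \cite{Hot} proved that very general hypersurfaces of degree at least $5$ are stably irrational in all dimensions. B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ} then did the same for quartics. These papers use unramified cohomology of quadric bundles over rational bases. The device of building quartics from products of two quadrics in the ideal of a toric variety, and then rescaling the normal directions with different weights, appears in \cite{BBPZ}. We use it in Section~\ref{s:quartic} with a different toric variety and a different obstruction.

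Variation of stable birational types of hypersurfaces is due to Shinder \cite{Shi}. Its use to prevent cancellation in the nearby fiber comes from \cite{NO}, and was developed for polytopes by Moe \cite{Moe}. Yoshino \cite{Yos} deduced stable irrationality of hypersurfaces of degree $d$ in Grassmannians of lines from the case of projective space. This is a special case of Theorem~\ref{t:comparison}. Proposition~\ref{p:component} is a stable analogue of Matsusaka's theorem on ruledness \cite{Mat}. A variety of maximal stable dimension is not ruled. For very general hypersurfaces, Koll\'ar \cite{Kol} and Fiammengo \cite{Fia} proved non-ruledness in degrees at least about $2n/3$. For the relation between ruledness of quadrics and the first Witt index, see \cite{TotQuad}.

\medskip
\noindent{\it Notation and conventions.}
Varieties are irreducible and reduced, and are defined over $\C$ unless another field is named. We write $R=\C[[t]]$ and $\K=\C((t))$, and $\Kb$ denotes the field of Puiseux series. ``Very general'' means outside a countable union of proper closed subsets. The form $\sum a_iu_i^2$ is denoted $\langle a_1,\dots,a_s\rangle$.

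\section{The motivic nearby fiber}\label{s:nearby}

This section collects the facts about nearby fibers and linear systems that are used later. References for the former are \cite[Sections 3.1 and 4.1]{NS} and \cite[Section 2]{NO}.

Let $K_0(\Var_\C)$ be the Grothendieck ring of varieties, and let $\L=[\A^1]$. Let $\Z[\mathrm{SB}]$ be the free abelian group on stable birational classes $\cl{Y}$. By Larsen and Lunts \cite{LL}, there is a ring homomorphism
\[
\mathrm{sb}\colon K_0(\Var_\C)\to\Z[\mathrm{SB}]
\]
which kills $\L$ and sends $[Y]$ to $\cl{Y}$ whenever $Y$ is smooth and projective.

Let $X$ be smooth and projective over $\K$. Choose a regular projective model $\X$ over $R$ whose central fiber $\sum N_iE_i$ has simple normal crossings. For a non-empty set of indices $J$, let $E_J^\circ$ be the locus of points lying on exactly the $E_j$ with $j\in J$, and let $N_J=\gcd_{j\in J}N_j$. Locally along $E_J^\circ$ we have $t=u\prod_{j\in J}y_j^{N_j}$, with $u$ a unit. The covers obtained by extracting an $N_J$-th root of $u$ glue to an \'etale cover $\widetilde E_J^\circ\to E_J^\circ$. The \define{motivic nearby fiber} is
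\begin{equation}\label{e:snc}
\psi(X)=\sum_{J\ne\emptyset}[\widetilde E_J^\circ]\,(1-\L)^{|J|-1}\in K_0(\Var_\C).
\end{equation}
It does not depend on $\X$, and does not change when a root of $t$ is adjoined. We write $\psb=\mathrm{sb}\circ\psi$.

\begin{theorem}[\cite{NS,NO}]\label{t:NS}
\leavevmode
\begin{enumerate}
\item The class $\psb(X)$ depends only on the stable birational type of $X_{\Kb}$. In particular, it equals $\cl{Y}$ if $X_{\Kb}$ is stably birational to $Y_{\Kb}$ for a complex variety $Y$.
\item If $X$ has a proper model which is strictly semistable, or more generally strictly toroidal, then
\[
\psb(X)=\sum_S(-1)^{\codim S}\cl{S}.
\]
Here $S$ runs over the connected components of intersections of components of the central fiber, and the codimension is taken in the central fiber.
\item Given two smooth proper families over a variety $B$, the set of scheme points of $B$ at which their geometric fibers are stably birational is a countable union of closed subsets.
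\end{enumerate}
\end{theorem}

We will use (3) as a dichotomy. Either the very general fibers are not stably birational, or the geometric fibers are stably birational over every point of $B$, including every $\Kb$-valued point.

By a \define{linear system} on a variety $W$ of dimension $n+1\ge2$, we mean a finite-dimensional subspace $V\subset\C(W)$ whose associated rational map is generically finite onto its image. Let $W^\circ\subset W$ be a smooth dense open subset on which the elements of $V$ are regular and have no common zero. For $f\in V$, let $X_f\subset W^\circ$ be its zero locus. By Bertini's theorems, a general $X_f$ is a smooth variety of dimension $n$, and its birational type does not depend on $W^\circ$.

\begin{definition}
A finite-dimensional space $V\subset\C(W)$ \define{separates $d$-jets} at a smooth point $p$ if its elements are regular at $p$ and the map $V\to\O_{W,p}/\mathfrak m_p^{d+1}$ is surjective.
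\end{definition}

This condition is open in $p$. For $d\ge1$ it implies that the associated map is generically finite.

\begin{remark}\label{r:generic}
Consider a family over $\A^m$ defined over a countable algebraically closed field $k_0\subset\C$. Call a point of $\C^m$ or of $\Kb^m$ \define{generic} if its coordinates are algebraically independent over $k_0$. A very general complex point is generic. Both $\C$ and $\Kb$ are algebraically closed and have the cardinality of the continuum. So any two generic points correspond under an isomorphism of fields over $k_0$, and this isomorphism identifies the two fibers. Hence properties of the very general fiber, such as its stable dimension or the anisotropy of a given form over its function field, can be tested at any generic $\Kb$-valued point.
\end{remark}

\section{Initial degenerations of linear systems}\label{s:initial}

Here we show that a single component of maximal stable dimension in a degeneration is enough, however singular the rest of the central fiber may be. The reason is that such a component cannot cancel in the nearby fiber.

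\begin{lemma}\label{l:sign}
Let $X$ be a smooth, projective, geometrically irreducible variety over $\K$ with $\sdim X_{\Kb}\le m$. Then every class occurring in $\psb(X)$ has stable dimension at most $m$, and those of stable dimension exactly $m$ have non-negative coefficients.
\end{lemma}

\begin{proof}
Choose a smooth projective variety $Y$ of dimension $m$ over $\Kb$ which is stably birational to $X_{\Kb}$. After adjoining a root of $t$, we may assume that $Y$ is defined over $\K$ and has a strictly semistable model \cite{KKMS}. Now apply Theorem~\ref{t:NS}(1) and (2). All strata have dimension at most $m$, and those of dimension $m$ appear with the sign $+1$.
\end{proof}

\begin{proposition}\label{p:component}
Let $\U$ be an integral affine scheme, smooth of relative dimension $n$ over $R$. If a component $D$ of its central fiber has stable dimension $n$, then $\U_{\Kb}$ is a variety of stable dimension $n$.
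\end{proposition}

\begin{proof}
By Hensel's lemma, $\U$ has an $R$-point, so $\U_\K$ is geometrically irreducible. Compactify $\U$ and resolve singularities. This gives a regular projective $R$-scheme $\X\supset\U$ with smooth generic fiber $X$. After adjoining a root of $t$, there is a strictly semistable model of $X$ which dominates $\X$. The map to $\X$ is an isomorphism over the generic point of $D$, because that is a regular point of codimension one. So the semistable model has a component birational to $D$.

Every stratum stably birational to $D$ has dimension $n$, and hence appears with the sign $+1$. Thus $\cl{D}$ has a positive coefficient in $\psb(X)$. By Lemma~\ref{l:sign}, we cannot have $\sdim X_{\Kb}\le n-1$.
\end{proof}

For the rest of this section, $V$ is a linear system on a variety $W$ of dimension $n+1$.

\begin{lemma}\label{l:limit}
Let $\W$ be a smooth affine $R$-scheme with an open immersion $\W_\K\subset W^\circ_\K$. Suppose that $f\in V\otimes\C[t^{\pm1}]$ extends to a regular function on $\W$. Suppose also that its restriction to the central fiber $\W_0$ vanishes to order one along a prime divisor $D$ with $\sdim D=n$. Then a very general member of $V$ has stable dimension $n$.
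\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m$ be a basis of $V$. For $M\gg0$, each $t^Ms_i$ is regular on $\W$ and vanishes on $\W_0$. So we may replace $f$ by $f+t^M\sum\gamma_is_i$, with $\gamma\in\C^m$ very general. Then $f$ is generic in the sense of Remark~\ref{r:generic}.

The zero scheme of $f$ in $\W$ is smooth over $R$ at the generic point of $D$. Let $\U$ be a smooth integral affine neighborhood of this point. Then $\U_{\Kb}$ is a non-empty open subset of the variety $(X_f)_{\Kb}$. We conclude by Proposition~\ref{p:component} and Remark~\ref{r:generic}.
\end{proof}

Fix local coordinates $z_1,\dots,z_{n+1}$ at a point $p\in W^\circ$, and give them weights $w\in\Z_{>0}^{n+1}$. For $0\ne f\in V$, let $\init_wf$ be the part of lowest weight in the Taylor series of $f$. Let $\init_wV\subset\C[z_1,\dots,z_{n+1}]$ be the span of these polynomials.

\begin{theorem}\label{t:initial}
Suppose that $\init_wV$ contains an irreducible polynomial $g$ whose zero locus has stable dimension $n$. Then a very general member of $V$ has stable dimension $n$.
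\end{theorem}

\begin{proof}
Choose an affine neighborhood $U\subset W^\circ$ of $p$ such that $z\colon U\to\A^{n+1}$ is \'etale and $z^{-1}(0)=\{p\}$. Define
\[
\W=\{z_i=t^{w_i}y_i\text{ for all }i\}\subset(U\times\A^{n+1})_R .
\]
This scheme is \'etale over $\A^{n+1}_R$. Its generic fiber is $U_\K$, and its central fiber is $\A^{n+1}$ with coordinates $y_i$.

Write $g=\sum g_j$, with $g_j$ non-zero and homogeneous of weight $j$. Choose $f_j\in V$ with $\init_wf_j=g_j$. Then $t^{-j}f_j$ is regular on $\W$ and restricts to $g_j(y)$ on $\W_0$. Apply Lemma~\ref{l:limit} to $f=\sum t^{-j}f_j$.
\end{proof}

\section{A comparison theorem}\label{s:comparison}

We next compare an arbitrary linear system with the hypersurfaces of degree $d$ in $\P^{n+1}$, assuming only that the latter are stably irrational. Cancellation is now possible, and we will rule it out by varying one parameter. For a form $G$ of degree $d$, let $H_G\subset\P^{n+1}$ be its zero locus. The first step refines Shinder's variation theorem \cite{Shi}.

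\begin{lemma}\label{l:waring}
Suppose that some smooth hypersurface of degree $d$ in $\P^{n+1}$ is not stably rational. If $(G,\ell)$ is a very general pair consisting of a form of degree $d$ and a linear form, then $H_G$ and $H_{G+\ell^d}$ are not stably birational.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{t:NS}(3), the hypersurfaces $H_G$ and $H_{G+\ell^d}$ are then stably birational whenever both are smooth. The $d$-th powers span the space of forms of degree $d$. So for large $m$ the map
\[
(G,\ell_1,\dots,\ell_m)\mapsto(G,\;G+\ell_1^d+\dots+\ell_m^d)
\]
is surjective. For a general tuple, all the partial sums $G+\ell_1^d+\dots+\ell_i^d$ define smooth hypersurfaces. Hence two general hypersurfaces of degree $d$ are stably birational. By Theorem~\ref{t:NS}(3), every smooth hypersurface of degree $d$, over $\C$ or over $\Kb$, is then stably birational to one fixed complex variety $H$.

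Choose a regular unimodular triangulation of the $d$-th dilate of the standard $(n+1)$-simplex, induced by an integral height function $\omega$. Let $X\subset\P^{n+1}_\K$ be defined by $\sum_ut^{\omega(u)}z^u$. This hypersurface is smooth, and its intersection with the torus is sch\"on. The formula of Katz and Stapledon \cite[Theorem 5.1 and Section 6]{KS} expresses $\psi(X)$ as a sum of classes of complements of hyperplane arrangements, each multiplied by a power of $1-\L$. Hence $\psi(X)\in\Z[\L]$, and $\cl{H}=\psb(X)$ is an integer multiple of the class of a point. So $H$ is stably rational, which contradicts the hypothesis.
\end{proof}

Now let $V$ be a linear system on $W$ which separates $d$-jets at a smooth point, with $d\ge1$. After replacing $W$ by a birational model, we may assume that $W$ is smooth and projective, and that $V$ is a base point free space of sections of a line bundle. Let $\varphi\colon W\to\overline W\subset\P(V^\vee)$ be the resulting morphism onto its image, and let $\delta$ be its degree.

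Choose a general point $y\in\overline W$. Then $y$ is a smooth point, $\varphi$ is finite \'etale over a neighborhood of $y$, and $V$ separates $d$-jets at each point of $\varphi^{-1}(y)=\{p_1,\dots,p_\delta\}$. Fix $s\in V$ not vanishing at $y$, and fix local coordinates $z_1,\dots,z_{n+1}$ on $\overline W$ at $y$. These are also local coordinates at each $p_a$. For $f\in V$, the Taylor series of $f/s$ is the same at all the $p_a$.

Let $V_j\subset V$ be the subspace on which this series has order at least $j$, and set
\[
\V=\bigoplus_{j=0}^dt^{d-j}V_j .
\]
An element $F=\sum t^{d-j}f_j$ of $\V$ defines a divisor $X_F\subset W_\K$. It also defines a form of degree $d$,
\[
G(F)=\sum_{j=0}^dz_0^{d-j}\,(f_j/s)_j ,
\]
where $(\,\cdot\,)_j$ denotes the term of degree $j$ in the Taylor series. The linear map $F\mapsto G(F)$ is surjective because $V$ separates $d$-jets. Note that $G(t^ds)=z_0^d$.

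\begin{proposition}\label{p:difference}
There is a dense open subset $\V^\circ\subset\V$ with the following properties. If $F\in\V^\circ$, then $X_F$ and $H_{G(F)}$ are smooth. If $c\in\C$ and both $F$ and $F'=F+ct^ds$ lie in $\V^\circ$, then
\[
\psi(X_{F'})-\psi(X_F)=\delta\,\bigl([H_{G(F)+cz_0^d}]-[H_{G(F)}]\bigr).
\]
\end{proposition}

\begin{proof}
Let $I$ be the base ideal of $\V$ on $W_R$. Since $V_0=V$ is base point free, the zero locus of $I$ lies in the central fiber. Let $\W_1\to W_R$ be the blow-up of the points $p_a$ of the central fiber. Its central fiber consists of the strict transform $W'$ of $W$ and of exceptional divisors $P_a\cong\P^{n+1}$, all with multiplicity one.

At $p_a$ we have $I=(t,z_1,\dots,z_{n+1})^d$, by Nakayama's lemma and the surjectivity of $F\mapsto G(F)$. So $I\O_{\W_1}$ is invertible near each $P_a$. By principalization, there is a projective birational morphism $\W\to\W_1$ such that $\W$ is regular, its central fiber has simple normal crossings, and $I\O_\W$ is invertible. We may take this morphism to be an isomorphism over the locus where $I\O_{\W_1}$ is already invertible. Then $\V$ is a generating space of sections of a line bundle $\mathcal M$ on $\W$. The restriction of the section $F$ to $P_a$ is $G(F)$, and $P_a\cap W'$ is the hyperplane $z_0=0$.

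We claim that $t^ds$, viewed as a section of $\mathcal M$, vanishes on the whole preimage of $W'$. Let $I_1$ be the ideal on $W_R$ generated by $t$ and the base ideal of $V_1$. Since $V_1$ consists of the hyperplanes through $y$, this is the ideal of the reduced set $\{p_1,\dots,p_\delta\}$. Moreover $t^{d-1}I_1\subset I$, because $\V$ contains $t^{d-1}V_1$ and $t^dV$. If $h$ is a local generator of $I_1\O_{\W_1}$, then $t/h$ is a local equation of $W'$, and
\[
t^d=(t/h)\cdot t^{d-1}h\in(t/h)\cdot I\O_{\W_1}.
\]
This proves the claim.

Let $\V^\circ$ be the set of sections of $\mathcal M$ in $\V$ whose zero divisor is transverse to every closed stratum of the central fiber of $\W$. It is open and dense by Bertini's theorem. For $F\in\V^\circ$, the hypersurface $H_{G(F)}$ is smooth, and the zero divisor $\X_F\subset\W$ is regular along its central fiber. Being proper over $R$, it is regular everywhere. So $X_F$ is smooth, and $\X_F$ is a simple normal crossings model of it. The strata and covers in \eqref{e:snc} for $\X_F$ are obtained by restricting those of $\W$.

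By the claim, $F$ and $F'$ agree on every open stratum of $\W$ other than the $\delta$ strata $P_a\smallsetminus W'$. So only these strata contribute to $\psi(X_{F'})-\psi(X_F)$. Each of them contributes
\[
[H_{G(F')}\smallsetminus\{z_0=0\}]-[H_{G(F)}\smallsetminus\{z_0=0\}].
\]
The two hypersurfaces have the same intersection with $z_0=0$, and the formula follows.
\end{proof}

\begin{theorem}\label{t:comparison}
Let $n\ge1$, and suppose that some smooth hypersurface of degree $d$ in $\P^{n+1}$ is not stably rational. Let $V$ be a linear system on a variety of dimension $n+1$ which separates $d$-jets at a smooth point. Then, for every variety $Y$, a very general member of $V$ is not stably birational to $Y$.
\end{theorem}

\begin{proof}
We may assume that $Y$ is smooth and projective. Suppose that the conclusion fails, and apply Theorem~\ref{t:NS}(3) to the family of smooth members of $V$. It shows that $(X_F)_{\Kb}$ is stably birational to $Y_{\Kb}$ for every $F\in\V^\circ$. Hence $\psb(X_F)=\cl{Y}$ for all such $F$.

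Since $F\mapsto G(F)$ is surjective, Proposition~\ref{p:difference} gives
\[
\delta\,\bigl(\cl{H_{G+cz_0^d}}-\cl{H_G}\bigr)=0
\]
for a general pair $(G,c)$. The group $\Z[\mathrm{SB}]$ is free, so the two hypersurfaces are stably birational. The general linear group acts transitively on non-zero linear forms. It follows that $H_G$ and $H_{G+\ell^d}$ are stably birational for a general pair $(G,\ell)$. This contradicts Lemma~\ref{l:waring}.
\end{proof}

\section{The stable dimension of quartic hypersurfaces}\label{s:quartic}

In this section we construct quadric bundles of maximal stable dimension, and then realize them in degenerations of quartics.

Let $q$ be an anisotropic quadratic form over a field $F$ of characteristic zero, with projective quadric $Q$. Its \define{first Witt index} $i_1(q)$ is the largest dimension of a totally isotropic subspace of $q$ over $F(Q)$.

\begin{theorem}[{\cite[Theorem 3.1]{KM}}]\label{t:KM}
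Let $Y$ be a complete variety over $F$, all of whose closed points have even degree. If $Y$ has a closed point of odd degree over $F(Q)$, then $\dim Y\ge\dim Q-i_1(q)+1$.
\end{theorem}

\begin{proposition}\label{p:bundle}
Let $Z$ be a variety that is not uniruled. Then $\sdim Z=\dim Z$. Moreover, let $q$ be an anisotropic form of rank at least $3$ over $F=\C(Z)$ with $i_1(q)=1$. Then every variety $U$ with function field $F(Q)$ satisfies $\sdim U=\dim U$.
\end{proposition}

\begin{proof}
Since $Z$ is not uniruled, a dominant rational map $Y\times\P^b\dashrightarrow Z$ is constant on a general fiber $\P^b$, and so it factors through $Y$. This proves the first assertion.

Suppose that $Y\times\P^b$ is birational to $U\times\P^a$. By the same observation, $F$ is a subfield of $\C(Y)$. Let $Y'$ be a smooth projective $F$-variety with function field $\C(Y)$. Then $Y'\times\P^b$ and $Q\times\P^a$ are birational over $F$. By the Lang--Nishimura lemma, $Y'$ and $Q$ have points over the same extensions of $F$.

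In particular, $Y'$ has a point over $F(Q)$. By Springer's theorem, $q$ stays anisotropic over extensions of odd degree, so all closed points of $Y'$ have even degree. Theorem~\ref{t:KM} gives $\dim Y'\ge\dim Q$, and hence $\dim Y\ge\dim U$.
\end{proof}

We will verify the hypotheses on $q$ by specialization.

\begin{lemma}\label{l:anisotropic}
Let $\mathcal Y\to\A^m$ be a smooth morphism whose general fiber is irreducible, and let $a_1,\dots,a_s$ be regular functions on $\mathcal Y$. If $\langle a_1,\dots,a_s\rangle$ is anisotropic over the function field of a component $D$ of one fiber, then it is anisotropic over the function field of a very general fiber.
\end{lemma}

\begin{proof}
Suppose that $D$ lies over $b\in\C^m$. Pull the family back along the arc $b+t\gamma$, with $\gamma$ very general. Assume that the form is isotropic on a very general fiber. By Remark~\ref{r:generic}, after adjoining a root of $t$, it has a non-trivial zero over the function field of the generic fiber of the pullback.

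This field is the fraction field of the local ring at the generic point of $D$, which is a discrete valuation ring. Scale the zero so that its coordinates lie in this ring and one of them is a unit. Its reduction is a non-trivial zero over $\C(D)$, a contradiction.
\end{proof}

Assume now that $n=9$ or $n\ge12$, and set
\[
r=\lfloor n/3\rfloor,\qquad e=n+2-r,\qquad k=e-r .
\]
Then either $(r,e)=(3,8)$, or $r\ge4$ and $2r+2\le e\le2r+4$. Let $L\subset\C[x_1,\dots,x_e]$ be the span of the monomials
\[
1,\qquad x_1,\dots,x_e,\qquad x_1x_2,\ x_2x_3,\ \dots,\ x_{e-1}x_e .
\]
For $\lambda\in L^k$, let $Z_\lambda\subset\A^e$ be the common zero scheme of the $k$ entries of $\lambda$. Put $x_0=1$, and consider the forms
\[
q'=\langle x_0,x_1,\dots,x_{e-2}\rangle,\qquad q=\langle x_0,x_1,\dots,x_{e-2},x_{e-1}\rangle .
\]
Let $U_\lambda\subset Z_\lambda\times\A^{e-1}$ be the affine quadric bundle
\begin{equation}\label{e:bundle}
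x_{e-1}+\sum_{i=2}^ex_{i-2}u_i^2=0 .
\end{equation}

\begin{lemma}\label{l:base}
For general $\lambda$, the scheme $Z_\lambda$ is a smooth variety of dimension $r$ that is not uniruled, and $U_\lambda$ is a variety of dimension $n$.
\end{lemma}

\begin{proof}
Bertini's theorems show that $Z_\lambda$ is a smooth variety of dimension $r$ which meets the torus. Equation \eqref{e:bundle} is monic in $u_2$, so $U_\lambda$ is flat over $Z_\lambda$. Its generic fiber is an integral affine quadric. Hence $U_\lambda$ is a variety of dimension $r+e-2=n$.

Let $P\subset\R^e$ be the convex hull of the exponents occurring in $L$, and let $v_1,\dots,v_e$ be the standard basis. The vector $\mathbf 1=(1,\dots,1)$ is a sum of $\lceil e/2\rceil$ points of $P$, and $\lceil e/2\rceil<k$ because $e\ge2r+2$. For small $\epsilon>0$, consider the identity
\[
\mathbf 1=(1-\epsilon)\mathbf 1+\epsilon(v_1+\dots+v_e).
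\]
It writes $\mathbf 1/k$ as a convex combination of points of $P$ in which $0,v_1,\dots,v_e$ all have positive weight. So $\mathbf 1$ lies in the interior of $kP$.

Let $\P(\Sigma)$ be a smooth projective toric variety whose fan refines the normal fan of $P$, and let $\mathcal L$ be the line bundle associated to $P$. The space $L$ generates $\mathcal L$. So $\lambda$ cuts out a smooth irreducible complete intersection $\overline Z\subset\P(\Sigma)$, which is birational to $Z_\lambda$. The interior point $\mathbf 1$ gives a section of $\omega_{\P(\Sigma)}\otimes\mathcal L^{\otimes k}$ with no zeros on the torus. By adjunction, $H^0(\overline Z,\omega_{\overline Z})\ne0$, so $\overline Z$ is not uniruled.
\end{proof}

\begin{lemma}\label{l:shift}
Define monomials $\mu_j\in\C[y_1,\dots,y_r]$ by $\mu_j=y_j$ for $1\le j\le r$, and $\mu_{j+r}=\mu_j\mu_{j+1}$ for $j\ge1$. Then $\langle1,\mu_1,\dots,\mu_{e-1}\rangle$ is anisotropic over $\C(y_1,\dots,y_r)$.
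\end{lemma}

\begin{proof}
It is enough to show that the exponent vectors of $1,\mu_1,\dots,\mu_{e-1}$ are distinct modulo $2$. Indeed, when the form is evaluated on a non-zero vector of polynomials, the non-zero summands then have distinct leading monomials.

Identify $\mathbb F_2^r$ with $\mathbb F_2[T]/(T^r+T+1)$, so that the exponent of $y_j$ becomes $T^{j-1}$. By the recursion, the exponent of $\mu_j$ becomes $T^{j-1}$ for every $j$. Since $T$ is a unit, we only need to check that $T^i\ne1$ for $1\le i\le e-2$.

If $(r,e)=(3,8)$, this holds because $T$ has order $7$. If $r\ge4$, then $i\le2r+2$, and $T^i+1$ is represented by the polynomial
\[
\begin{cases}
T^i+1&\text{if }1\le i<r,\\
T^{j+1}+T^j+1&\text{if }i=r+j,\ 0\le j<r,\\
T^{j+2}+T^j+1&\text{if }i=2r+j,\ 0\le j\le2 .
\end{cases}
\]
Each of these is non-zero, has degree at most $r$, and differs from $T^r+T+1$.
\end{proof}

The next proof uses two specializations. In the second one the quadric bundle acquires a section, as in \cite{Sch}.

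\begin{proposition}\label{p:U}
For very general $\lambda$, we have $\sdim U_\lambda=n$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l:anisotropic} to the loci where the families $\{Z_\lambda\}$ and $\{U_\lambda\}$ are smooth over $L^k$. Each special fiber below is reduced and has the expected dimension. So it meets this locus, by the Jacobian criterion.

First take the equations
\[
x_{j+r}-x_jx_{j+1}=0\qquad(1\le j\le k).
\]
They define a copy of $\A^r$ on which $x_j=\mu_j$. By Lemmas~\ref{l:shift} and~\ref{l:anisotropic}, the form $q$ is anisotropic over $\C(Z_\lambda)$ for very general $\lambda$.

Next, replace the equation with $j+r=e-1$ by $x_{e-1}+1=0$. The result is again a copy of $\A^r$, on which $x_j=\mu_j$ for $j\le e-2$ and $x_{e-1}=-1$. The quadric \eqref{e:bundle} now has the smooth point $(1,0,\dots,0)$. So its function field is purely transcendental over $\C(y_1,\dots,y_r)$, and $q'$ is anisotropic over it. By Lemma~\ref{l:anisotropic}, the form $q'$ is anisotropic over $\C(U_\lambda)$ for very general $\lambda$.

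The field $\C(U_\lambda)$ is the function field of the quadric of $q$ over $\C(Z_\lambda)$. A two-dimensional totally isotropic subspace of $q$ over this field would meet the hyperplane carrying $q'$ in a non-zero vector. Hence $i_1(q)=1$. The result now follows from Lemma~\ref{l:base} and Proposition~\ref{p:bundle}.
\end{proof}

\begin{theorem}\label{t:quartic}
If $n\ge1$ and $n\notin\{5,6,7,8,10,11\}$, then a very general quartic hypersurface in $\P^{n+1}$ has stable dimension $n$.
\end{theorem}

\begin{proof}
Suppose first that $n=9$ or $n\ge12$, and fix a very general $\lambda$. Consider $\A^{2e-1}$ with coordinates $x_1,\dots,x_e,m_2,\dots,m_e$. Replacing $x_{i-1}x_i$ by $m_i$ turns $\lambda$ into $k$ affine linear equations. They define an affine space $\Lambda$ of dimension $2e-1-k=n+1$. Let $V$ be the space of polynomials of degree at most $4$ on $\Lambda$.

Put $\sigma_i=m_i-x_{i-1}x_i$ for $2\le i\le e$. Define elements of $V$ by $F_2=\sigma_2^2$ and
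\[
F_i=\sigma_i\,(x_{i-2}m_i-x_im_{i-1})=x_{i-2}\sigma_i^2-x_i\sigma_{i-1}\sigma_i\qquad(3\le i\le e).
\]
Let $\W\subset(\A^e\times\A^{e-1})_R$ be the scheme defined by the equations of $\Lambda$ after the substitution
\[
m_i=x_{i-1}x_i+t^{e+1-i}u_i .
\]
Its generic fiber is $\Lambda_\K$, and its central fiber is $Z_\lambda\times\A^{e-1}$. Both are smooth of codimension $k$, so $\W$ is smooth over $R$. On $\W$ we have
\[
x_{e-1}+\sum_{i=2}^et^{-2(e+1-i)}F_i
=x_{e-1}+\sum_{i=2}^ex_{i-2}u_i^2-t\sum_{i=3}^ex_iu_{i-1}u_i .
\]
The left side lies in $V\otimes\C[t^{\pm1}]$. The right side is regular on $\W$ and cuts out $U_\lambda$ in $\W_0$. So the theorem follows in this case from Lemma~\ref{l:limit} and Proposition~\ref{p:U}.

If $n\le2$, then a smooth quartic is not uniruled, and Proposition~\ref{p:bundle} applies.

Rational connectedness is a stable birational invariant, and rationally connected varieties of dimension at most $2$ are rational. So a stably irrational, rationally connected threefold has stable dimension $3$. This applies to very general quartic threefolds \cite{CTP}, which settles $n=3$. It also applies to very general cubic threefolds \cite{EFS}.

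Finally, let $n=4$. Let $G$ be a very general cubic form and $\ell$ a very general linear form in five variables. The threefolds $H_G$ and $H_{G+\ell^3}$ have stable dimension $3$, and they are not stably birational by Lemma~\ref{l:waring}. Both are hyperplane sections of the smooth cubic fourfold $X_4$ defined by $G+w^3$, where $w$ is a sixth variable. So one of them, say $X_3=X_4\cap\{\ell'=0\}$, is not stably birational to $X_4$.

For a very general quartic form $B$, the equation $\ell'\cdot(G+w^3)=tB$ defines a strictly toroidal model of a generic quartic fourfold $X$ over $\K$; see \cite[Section 2.2]{NO}. Theorem~\ref{t:NS}(2) gives
\[
\psb(X)=\cl{\P^4}+\cl{X_4}-\cl{X_3}.
\]
The coefficient of $\cl{X_3}$ is $-1$. By Lemma~\ref{l:sign}, we have $\sdim X_{\Kb}=4$, and we conclude by Remark~\ref{r:generic}.
\end{proof}

\section{Applications to linear systems and Newton polytopes}\label{s:applications}

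We now assemble the main theorem and translate it into a statement about exponents.

\begin{theorem}\label{t:main}
Let $V$ be a linear system on a variety of dimension $n+1\ge2$ which separates $4$-jets at a smooth point.
\begin{enumerate}
\item For every variety $Y$, a very general member of $V$ is not stably birational to $Y$.
\item If $n\notin\{5,6,7,8,10,11\}$, then a very general member of $V$ has stable dimension $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
A very general quartic $n$-fold is not stably rational. This follows from Theorem~\ref{t:quartic} when that theorem applies, from \cite{NO} for $n=5$, and from \cite[Theorem 1.1]{BBPZ} for $n\in\{6,7,8,10,11\}$. So (1) is the case $d=4$ of Theorem~\ref{t:comparison}.

For (2), take $w=(1,\dots,1)$ at a point where $V$ separates $4$-jets. Then $\init_wV$ contains all polynomials of degree at most $4$. Apply Theorems~\ref{t:quartic} and~\ref{t:initial}.
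\end{proof}

\begin{corollary}\label{c:laurent}
Let $A\subset\Z^m$ be a finite set on which no non-zero polynomial of degree at most $4$ vanishes. Let $W\subset(\C^*)^m$ be any subvariety of dimension $n+1\ge2$, for instance the torus itself. If $f$ is a very general Laurent polynomial with exponents in $A$, then $W\cap\{f=0\}$ is not stably rational. If $n\notin\{5,6,7,8,10,11\}$, then it has stable dimension $n$.
\end{corollary}

\begin{proof}
At a point $p$ of the torus, use the formal coordinates $x_i=p_ie^{z_i}$. The coefficient of $z^\alpha/\alpha!$ in $\sum_{a\in A}c_ax^a$ is $\sum_{a\in A}c_ap^aa^\alpha$. So the span of the monomials $x^a$ separates $4$-jets at $p$ exactly when the functions $a\mapsto a^\alpha$, for $|\alpha|\le4$, are linearly independent on $A$. This is our hypothesis, and it does not depend on $p$. Hence the restriction of this span to $W$ separates $4$-jets at every smooth point, and Theorem~\ref{t:main} applies.
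\end{proof}

\begin{corollary}\label{c:minkowski}
The conclusions of Theorem~\ref{t:main} hold for the following families.
\begin{enumerate}
\item Hypersurfaces in $(\C^*)^{n+1}$ whose Newton polytope contains a Minkowski sum of four full-dimensional lattice polytopes.
\item Sections of any projective variety of dimension $n+1$ by hypersurfaces of a fixed degree $d\ge4$.
\end{enumerate}
\end{corollary}

\begin{proof}
If four spaces of functions each separate $1$-jets at a point, then the span of their products separates $4$-jets there. The monomials of a full-dimensional lattice polytope separate $1$-jets on the torus, by the computation above. So do the affine linear functions at a smooth point of a projective variety.
\end{proof}

\begin{corollary}\label{c:monotone}
Let $Q\subset P$ be lattice polytopes of dimension $n+1$ in $\R^{n+1}$. If a very general hypersurface with Newton polytope $Q$ has stable dimension $n$, then so does a very general hypersurface with Newton polytope $P$.
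\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:limit} with $\W$ the torus over $R$, and with $f$ a very general complex Laurent polynomial with Newton polytope $Q$.
\end{proof}

\begin{remark}\label{r:sharp}
Fix $n\ge1$. By Theorem~\ref{t:comparison}, part (1) of Theorem~\ref{t:main} holds with $3$-jets in place of $4$-jets if and only if a very general cubic $n$-fold is not stably rational. It therefore fails for $n=2$, so the constant $4$ is optimal as a bound for all $n$. By \cite{EFS}, it holds for $n=3$. In particular, a very general Laurent polynomial in four variables defines a stably irrational threefold unless its exponents lie on a hypersurface of degree at most $3$.
\end{remark}

\section{Open problems}\label{s:open}

The following questions are not answered here.

\begin{enumerate}
\item Does a very general quartic $n$-fold have stable dimension $n$ for $n\in\{5,6,7,8,10,11\}$? By Theorem~\ref{t:initial}, a positive answer would remove the exceptions from Theorem~\ref{t:main}(2).

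\item Is there a bound, independent of the dimension, on the lattice width of a polytope whose very general hypersurface is stably rational? Corollary~\ref{c:laurent} bounds the least degree of a hypersurface through the lattice points. It gives no information about polytopes with few lattice points, such as empty simplices.

\item Does Corollary~\ref{c:monotone} hold with ``is not stably rational'' in place of ``has stable dimension $n$''?
\end{enumerate}

\end{document}
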